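# A short proof of uniqueness in the anisotropic fractional Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local source-to-solution map of $(-\Delta_g)^s$ determines a closed Riemannian manifold up to isometry. The known proofs reduce this to an inverse problem for the wave equation, which is solved by the boundary control method and Tataru's unique continuation theorem. We give a short, complete proof that uses only the heat semigroup and textbook facts. Its core is an elementary proof of the converse of the Davies–Gaffney estimate.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold with Laplacian $\Delta\le 0$, and let $0<s<1$. If $f$ has mean zero, the mean-zero solution of $(-\Delta)^su=f$ is
$$
(-\Delta)^{-s}f=\frac1{\Gamma(s)}\int_0^\infty e^{t\Delta}f\;t^{s-1}\,dt. \tag{1}
$$

**Theorem 1.** *Let $0<s<1$. Let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth closed connected Riemannian manifolds of dimension $n\ge2$, with a common nonempty open set $O$ on which $g_1=g_2$. Suppose that*
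$$
(-\Delta_1)^{-s}f=(-\Delta_2)^{-s}f\quad\text{on }O
$$
*for every $f\in C_c^\infty(O)$ of mean zero. Then there is a diffeomorphism $\Phi:M_1\to M_2$ with $\Phi^*g_2=g_1$ and $\Phi|_O=\mathrm{id}$.*

This contains Theorem 1 of Rüland [R] and Theorem 1.1 of Feizmohammadi, Ghosh, Krupchyk and Uhlmann [FGKU].

### Previous proofs

Uniqueness was proved by Feizmohammadi [F] under a Gevrey assumption, and in general in [FGKU]. The proof in [FGKU] has three stages.

1. A moment argument recovers the heat kernel on $O\times O$.
2. A transmutation formula converts it into the source-to-solution map of the wave equation.
3. The manifold is recovered by citing [HLOS, Theorem 2]. That theorem uses the boundary control method of Belishev and Kurylev [BK], and through it Tataru's theorem [T]. The latter rests on a Carleman estimate with a nonlocal weight; see [LL] for an exposition.

Rüland [R] reproves the first two stages with the Caffarelli–Silvestre extension and keeps the third, which contains most of the difficulty.

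Recent extensions keep this stage too. The papers [FKU] and [LW] quote a geometric determination theorem for heat or wave data, and [HL] develops boundary control and Tataru-type continuation in a nonsmooth setting. One could instead use the reduction in [R] to the local Calderón problem. That route would rest on a stronger theorem, announced for $n\ge3$ in [OAI].

### What is new

The theorem is known, and the contribution here is the proof. It removes stage 2 and replaces stage 3, including the unique continuation theorem behind it, by a short direct argument.

The main new ingredient is the proof of Proposition 3(b), a converse of the Davies–Gaffney estimate. That statement could be deduced from Tataru's theorem. We prove it by differentiating the conjugated heat equation once, at a well-chosen complex time. To my knowledge this argument has not appeared before. It needs no wave equation, Carleman estimate or pseudoconvexity, and **no unique continuation theorem of any kind is quoted**.

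The other ideas are borrowed, and are proved below in the form needed.

- The moment argument is from [FGKU], which builds on [GU].
- Proposition 3(a) is due to Gaffney and Davies [G, D].
- Phragmén–Lindelöf is used as in [CS].
- Lemma 2(b) is a simple estimate of Wiman–Valiron type; compare [H].
- Recovering a manifold from the algebra generated by its distance functions is Belishev's idea; see [BD].
- Using analyticity in time in place of pseudoconvexity is the theme of [T].

### Tools and notation

We use the spectral theorem and elliptic regularity for $\Delta$, basic facts about geodesics, Cauchy's estimates, the Stone–Weierstrass theorem, and the following two classical results.

- **Phragmén–Lindelöf.** Let $G$ be holomorphic in a sector, with $\limsup|G|\le C$ at every finite boundary point. Suppose that $G$ is bounded, or that the opening is less than $\pi$ and $|G(\zeta)|\le Be^{B|\zeta|}$ for some $B$. Then $|G|\le C$.
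- **Gelfand–Kolmogorov.** For compact Hausdorff spaces, every algebra isomorphism $C(M_2;\mathbb R)\to C(M_1;\mathbb R)$ has the form $b\mapsto b\circ\Phi$ for a homeomorphism $\Phi:M_1\to M_2$.

We write $\|\cdot\|$ for the norm of $L^2(M)$ and $\|\cdot\|_V$ for that of $L^2(V)$. We regard $L^2(V)$ as a subspace of $L^2(M)$. Put $V^r=\{x:d(x,V)<r\}$, so that $(V^r)^{r'}=V^{r+r'}$. Finally, $\mathbb H=\{\zeta\in\mathbb C:\operatorname{Re}\zeta>0\}$.

## 2. A lemma on holomorphic functions

The *type* of a Hilbert-space-valued function $F$ on $\mathbb H$ is
$$
\limsup_{\tau\to+\infty}\tau^{-1}\log\|F(\tau)\|.
$$
Part (b) below says that near suitable points, a function of type $\mu$ behaves like a constant vector times $e^{\lambda\zeta}$, with $\lambda$ close to $\mu$.

**Lemma 2.** *Let $F$ be holomorphic on $\mathbb H$ with values in a Hilbert space, and suppose that $\|F(\zeta)\|\le e^{A\operatorname{Re}\zeta}$ for some $A\in\mathbb R$. Let $\mu\in\mathbb R$.*

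*(a) If $F$ has type at most $\mu$, then $\|F(\zeta)\|\le e^{\mu\operatorname{Re}\zeta}$ on $\mathbb H$.*

*(b) If $F$ has type exactly $\mu$, there is a sequence of pairs $(\zeta,\lambda)\in\mathbb H\times\mathbb C$ along which*
$$
|\zeta|\to\infty,\qquad |\zeta|\le3\operatorname{Re}\zeta,\qquad \lambda\to\mu,\qquad \|F(\zeta)\|=e^{(\mu+o(1))\operatorname{Re}\zeta},
$$
*and*
$$
\|(\partial_\zeta-\lambda)^kF(\zeta)\|=o(|\zeta|^{-k/2})\,\|F(\zeta)\|\qquad(k=1,2).
$$

*Proof.* (a) Let $\mu'>\mu$, let $h$ be a unit vector, and put $G(\zeta)=e^{-\mu'\zeta}\langle F(\zeta),h\rangle$. This function grows at most exponentially and is bounded on the positive real axis. Also $\limsup|G|\le1$ at each point of the imaginary axis.

Phragmén–Lindelöf in the two quadrants shows that $G$ is bounded. Phragmén–Lindelöf in $\mathbb H$ then gives $|G|\le1$. Let $\mu'\downarrow\mu$.

(b) Replacing $F$ by $e^{-\mu\zeta}F$, we may assume $\mu=0$. Then $\|F\|\le1$ by (a). Let $\tau\to\infty$ along a sequence on which $\log\|F(\tau)\|=o(\tau)$, and put
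$$
\varepsilon=\frac{5-4\log\|F(\tau)\|}{\tau}.
$$
Then $\varepsilon\to0$, $\varepsilon\tau\ge5$ and $\|F(\tau)\|>e^{-\varepsilon\tau/4}$.

The function $\|F(\zeta)\|e^{-\varepsilon|\zeta-\tau|^2/\tau}$ is at most $e^{-\varepsilon\tau/4}$ where $|\zeta-\tau|\ge\tau/2$. It therefore attains its maximum over $\mathbb H$ at a point $\zeta$ with $|\zeta-\tau|<\tau/2$. At this point $|\zeta|\le 3\operatorname{Re}\zeta$ and $\|F(\tau)\|\le\|F(\zeta)\|\le1$.

Put $\lambda=2\varepsilon(\bar\zeta-\tau)/\tau$, so that $|\lambda|\le\varepsilon$. Maximality says that
$$
\|e^{-\lambda z}F(\zeta+z)\|\le e^{\varepsilon|z|^2/\tau}\|F(\zeta)\|\qquad(|z|\le\tau/2).
$$
Cauchy's estimate on the circle $|z|=(\tau/\varepsilon)^{1/2}<\tau/2$ gives
$$
\|(\partial_\zeta-\lambda)^kF(\zeta)\|\le e\,k!\,(\varepsilon/\tau)^{k/2}\|F(\zeta)\|.\qquad\square
$$

## 3. The heat flow measures the distance to the support

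**Proposition 3.** *Let $M$ be a smooth closed connected Riemannian manifold, $V\subset M$ a nonempty open set, $f\in L^2(M)$ and $R>0$.*

*(a) If $f=0$ on $V^R$, then*
$$
\|e^{t\Delta}f\|_V\le e^{-R^2/4t}\|f\|\qquad\text{for all }t>0. \tag{2}
$$

*(b) Conversely, if (2) holds and $R$ is less than the injectivity radius $\operatorname{inj}M$, then $f=0$ on $V^R$.*

*Proof of (a).* Let $v=e^{t\Delta}f$ and $\psi=-\kappa\,d(\cdot,V)$, where $\kappa>0$. Since $|\nabla\psi|\le\kappa$ almost everywhere,
$$
\frac d{dt}\|e^\psi v\|^2=-2\int_M e^{2\psi}\big(|\nabla v|^2+2\operatorname{Re}(\bar v\,\nabla\psi\cdot\nabla v)\big)\le2\kappa^2\|e^\psi v\|^2 .
$$
Hence $\|v(t)\|_V\le e^{\kappa^2t}\|e^\psi f\|\le e^{\kappa^2t-\kappa R}\|f\|$. For a given $t$, take $\kappa=R/2t$. $\square$

*Proof of (b).* Suppose not, and normalize $\|f\|=1$. There is $p\in V$ with $\|f\|_{B(p,R)}>0$. Put $r=d(p,\cdot)$, and choose $\delta>0$ so small that
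$$
B(p,2\delta)\subset V,\qquad R+\delta<\operatorname{inj}M,\qquad \|f\|_K>0,\quad\text{where }K=\{\delta<r<R-2\delta\}.
$$

**Step 1: conjugate the heat equation.** Choose $\chi\in C_c^\infty(\{0<r<R+\delta\})$ with $0\le\chi\le1$ and $\chi=1$ near $\{\delta\le r\le R\}$. Choose a real $a\in C^\infty(M)$ equal to $(R-r)^2/4$ near $\operatorname{supp}\chi$. There we have
$$
|\nabla a|^2=a. \tag{3}
$$
The first-order operator $X=2\nabla a\cdot\nabla+(\Delta a)$ is skew-symmetric on $C^\infty(M)$.

For $\zeta\in\mathbb H$ put
$$
u(\zeta)=e^{\Delta/\zeta}f,\qquad W(\zeta)=e^{\zeta a}\chi u(\zeta),\qquad E(\zeta)=e^{\zeta a}[\Delta,\chi]u(\zeta).
$$
These functions are holomorphic with values in every Sobolev space $H^k(M)$. We have $\|u\|\le1$ and $\zeta^2u'+\Delta u=0$, where $'=\partial_\zeta$. On conjugating by $e^{\zeta a}$, the terms $-\zeta^2aW$ and $\zeta^2|\nabla a|^2W$ cancel by (3). This leaves
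$$
\zeta^2W'+\Delta W-\zeta XW=E. \tag{4}
$$

**Step 2: $W$ grows faster than $E$.** On $\operatorname{supp}\chi$ we have $a\le R^2/4$, so $\|W(\zeta)\|\le e^{R^2\operatorname{Re}\zeta/4}$. On $K$ we have $\chi=1$ and $a\ge\delta^2$. Since $\|u(\tau)\|_K\to\|f\|_K>0$ as $\tau\to+\infty$, the function $W$ has finite type
$$
\mu\ge\delta^2>0.
$$

By (2) and Lemma 2(a), $\|u(\zeta)\|_V\le e^{-R^2\operatorname{Re}\zeta/4}$ on $\mathbb H$. Cauchy's estimate on unit circles bounds $\Delta u=-\zeta^2u'$, both on $M$ and on $V$. The interior elliptic estimate then gives, for $\operatorname{Re}\zeta\ge2$,
$$
\begin{aligned}
\|u\|_{H^1(M)}&\le C(\|u\|+\|\Delta u\|)\le C|\zeta|^2,\\
\|u\|_{H^1(B(p,\delta))}&\le C(\|u\|_V+\|\Delta u\|_V)\le C|\zeta|^2e^{-R^2\operatorname{Re}\zeta/4}.
\end{aligned}
$$

The operator $[\Delta,\chi]$ has order one. One part of the support of its coefficients lies in $B(p,\delta)$, and there $a\le R^2/4$. The other lies in $\{R<r<R+\delta\}$, and there $a\le\delta^2/4$. This bounds $E$, and Cauchy's estimate then bounds $E'$:
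$$
\|E(\zeta)\|+\|E'(\zeta)\|\le C|\zeta|^2e^{\delta^2\operatorname{Re}\zeta/4}\qquad(\operatorname{Re}\zeta\ge3). \tag{5}
$$

**Step 3: differentiate the equation.** As motivation, suppose that $E=0$ and $W=e^{\mu\zeta}w$ for a fixed unit vector $w$. Then (4) reads $(\Delta-\zeta X+\mu\zeta^2)w=0$. Differentiation in $\zeta$ gives $Xw=2\mu\zeta w$, which is impossible because $X$ is skew-symmetric. Lemma 2(b) lets us run this argument in general.

Take the sequence $(\zeta,\lambda)$ given by Lemma 2(b) for $W$. All asymptotics below are along this sequence. Put
$$
w_k=\frac{(\partial_\zeta-\lambda)^kW(\zeta)}{\|W(\zeta)\|}\in C^\infty(M),\qquad P=\Delta-\zeta X+\lambda\zeta^2 .
$$
Thus $\|w_0\|=1$, $\|w_1\|=o(|\zeta|^{-1/2})$ and $\|w_2\|=o(|\zeta|^{-1})$. By (5) and $\mu\ge\delta^2$, we also have $\|E\|+\|E'\|=o(\|W\|)$.

For each fixed $\lambda$, equation (4) is the identity $PW+\zeta^2(\partial_\zeta-\lambda)W=E$ on $\mathbb H$. Evaluate this identity, and its image under $\partial_\zeta-\lambda$, at the chosen point, and divide by $\|W\|$. We obtain
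$$
\|Pw_0\|\le|\zeta|^2\|w_1\|+o(1)=o(|\zeta|^{3/2}), \tag{6}
$$
$$
\|Pw_1+(2\lambda\zeta-X)w_0\|\le2|\zeta|\|w_1\|+|\zeta|^2\|w_2\|+o(1)=o(|\zeta|). \tag{7}
$$

We claim that $\langle Pw_1,w_0\rangle=o(|\zeta|)$. First, by (6),
$$
\|\nabla w_0\|^2=\lambda\zeta^2-\zeta\langle Xw_0,w_0\rangle-\langle Pw_0,w_0\rangle\le C|\zeta|^2+C|\zeta|\|\nabla w_0\| .
$$
Hence $\|w_0\|_{H^1}=O(|\zeta|)$. Next, the formal adjoint of $P$ is $P^*=\Delta+\bar\zeta X+\overline{\lambda\zeta^2}$, so
$$
PP^*-P^*P=2(\operatorname{Re}\zeta)\,[\Delta,X].
$$
Here $[\Delta,X]$ is a fixed differential operator of order at most two, so one integration by parts bounds its quadratic form by $C\|\cdot\|_{H^1}^2$. Therefore
$$
\|P^*w_0\|^2\le\|Pw_0\|^2+C|\zeta|\,\|w_0\|_{H^1}^2=O(|\zeta|^3).
$$
It follows that $|\langle Pw_1,w_0\rangle|\le\|w_1\|\,\|P^*w_0\|=o(|\zeta|)$, as claimed.

Now pair the vector in (7) with $w_0$ and take real parts. Since $\operatorname{Re}\langle Xw_0,w_0\rangle=0$, we get
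$$
\operatorname{Re}(\lambda\zeta)=o(|\zeta|).
$$
This contradicts $\lambda\to\mu>0$ and $\operatorname{Re}\zeta\ge|\zeta|/3$. $\square$

## 4. Proof of Theorem 1

**Step 1: the heat kernels agree on $O\times O$.** Let $f,h\in C_c^\infty(O)$ have disjoint supports, and put
$$
D(t)=\langle e^{t\Delta_1}f,h\rangle-\langle e^{t\Delta_2}f,h\rangle .
$$
The derivative $D^{(k)}$ is the same expression with $f$ replaced by $\Delta_1^kf=\Delta_2^kf\in C_c^\infty(O)$. By Proposition 3(a), there is $c>0$ such that $|D^{(k)}(t)|\le C_ke^{-c/t}$ for all $t>0$ and $k\ge0$.

For $k\ge1$ the function $\Delta_j^kf$ has mean zero. The hypothesis, formula (1) and $k$ integrations by parts give
$$
0=\int_0^\infty D^{(k)}(t)\,t^{s-1}dt=(1-s)\cdots(k-s)\int_0^\infty D(t)\,t^{s-1-k}dt .
$$
The boundary terms vanish by the bounds just stated and because $s<1$.

Substituting $t=1/\tau$ shows that all moments of $\varphi(\tau)=\tau^{-s}D(1/\tau)$ on $(0,\infty)$ vanish. Since $|\varphi(\tau)|\le C_0\tau^{-s}e^{-c\tau}$, the Fourier transform of $\varphi\mathbf 1_{(0,\infty)}$ is holomorphic in a strip around $\mathbb R$. It vanishes to infinite order at $0$, so $D=0$.

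Thus the two heat kernels agree on $O\times O$ off the diagonal, and by continuity on it. Consequently
$$
\langle e^{t\Delta_1}f,h\rangle=\langle e^{t\Delta_2}f,h\rangle\qquad(f,h\in L^2(O),\ t\ge0). \tag{8}
$$

**Step 2: a unitary map intertwines the heat flows.** Fix $R_0>0$ smaller than both injectivity radii.

The functions $e^{t\Delta_j}h$, with $t\ge0$ and $h\in L^2(O)$, span a dense subspace of $L^2(M_j)$. Indeed, if $v$ is orthogonal to all of them, then $e^{t\Delta_j}v=0$ on $O$ for all $t\ge0$. Proposition 3(b), applied to each $e^{t\Delta_j}v$, gives the same statement on $O^{R_0}$. After finitely many repetitions it holds on $M_j$, so $v=0$.

By (8), the inner products $\langle e^{t\Delta_j}f,e^{t'\Delta_j}h\rangle=\langle e^{(t+t')\Delta_j}f,h\rangle$ do not depend on $j$. Hence $e^{t\Delta_1}h\mapsto e^{t\Delta_2}h$ extends to a unitary map $U:L^2(M_1)\to L^2(M_2)$ with
$$
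Ue^{t\Delta_1}=e^{t\Delta_2}U\quad(t\ge0),\qquad Uh=h\quad(h\in L^2(O)). \tag{9}
$$

**Step 3: $U$ intertwines distance functions.** We identify bounded functions with multiplication operators. Call nonempty open sets $V_1\subset M_1$ and $V_2\subset M_2$ *matched* if $U\mathbf 1_{V_1}=\mathbf 1_{V_2}U$. An orthogonal projection is determined by its kernel, so this is equivalent to
$$
f=0\text{ on }V_1\iff Uf=0\text{ on }V_2\qquad\text{for all }f\in L^2(M_1).
$$

If $V_1,V_2$ are matched, then (9) gives $\|e^{t\Delta_1}f\|_{V_1}=\|e^{t\Delta_2}Uf\|_{V_2}$. So (2) holds for $(f,V_1)$ exactly when it holds for $(Uf,V_2)$. By Proposition 3, the sets $V_1^R,V_2^R$ are matched for $0<R\le R_0$. By iteration they are matched for all $R>0$. Since
$$
d_j(\cdot,V_j)=\int_0^\infty\big(1-\mathbf 1_{V_j^R}\big)\,dR,
$$
we obtain $U\,d_1(\cdot,V_1)=d_2(\cdot,V_2)\,U$.

By (9), every nonempty open $V\subset O$ is matched with itself. As $V$ shrinks to a point $p$, the function $d_j(\cdot,V)$ converges uniformly to $d_j(\cdot,p)$. Hence
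$$
U\,d_1(\cdot,p)=d_2(\cdot,p)\,U\qquad(p\in O). \tag{10}
$$

**Step 4: $U$ is induced by an isometry.** The functions $d_j(\cdot,p)$, $p\in O$, separate the points of $M_j$. To see this, suppose they all agree at $x$ and $y$. Take $p\in O\setminus\{x\}$, a minimizing geodesic $\gamma$ from $p$ to $x$, and an interior point $q\in O$ of $\gamma$. Then
$$
d_j(p,y)=d_j(p,x)=d_j(p,q)+d_j(q,x)=d_j(p,q)+d_j(q,y).
$$
So the path that follows $\gamma$ to $q$, and then a minimizing geodesic to $y$, is minimizing and hence a geodesic. It has the same initial segment and the same length as $\gamma$, so $y=x$.

Now let
$$
\mathcal A=\{(b_1,b_2)\in C(M_1;\mathbb R)\times C(M_2;\mathbb R):\ Ub_1=b_2U\}.
$$
This is a closed unital algebra. On it $\|b_1\|_\infty=\|b_2\|_\infty$, because these are the norms of unitarily equivalent operators. So each projection $\mathcal A\to C(M_j;\mathbb R)$ is injective with closed image. By (10) and Stone–Weierstrass, each is onto.

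Thus $\mathcal A$ is the graph of an algebra isomorphism. By Gelfand–Kolmogorov, there is a homeomorphism $\Phi:M_1\to M_2$ such that
$$
U\big((b\circ\Phi)f\big)=b\,Uf\qquad(b\in C(M_2;\mathbb R),\ f\in L^2(M_1)).
$$
By (9), the function $U(1)$ is fixed by the heat flow, so it is constant. Since $\mathbf 1_O\,U(1)=U(\mathbf 1_O)=\mathbf 1_O$, this constant is $1$. Taking $f=1$ gives
$$
U^{-1}b=b\circ\Phi\qquad(b\in C(M_2;\mathbb R)).
$$

By (9), $U$ intertwines the self-adjoint operators $\Delta_1$ and $\Delta_2$. It therefore maps $C^\infty(M_1)=\bigcap_k\operatorname{Dom}\Delta_1^k$ onto $C^\infty(M_2)$. So $b$ is smooth if and only if $b\circ\Phi$ is, which means that $\Phi$ is a diffeomorphism.

Moreover, $\Delta_1(b\circ\Phi)=(\Delta_2b)\circ\Phi$ for smooth $b$. The identity $2|db|^2=\Delta(b^2)-2b\Delta b$ then gives
$$
|d(b\circ\Phi)|_{g_1}^2=|db|_{g_2}^2\circ\Phi
$$
for all real smooth $b$. That is, $\Phi^*g_2=g_1$.

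Finally, $b\circ\Phi=U^{-1}b=b$ for all real $b\in C_c(O)$, so $\Phi|_O=\mathrm{id}$. $\blacksquare$

## 5. Remarks

**Other data.** The proof used only sources of the form $\Delta f$ with $f\in C_c^\infty(O)$. Since $(-\Delta)^sf=(-\Delta)^{-(1-s)}(-\Delta f)$, it also shows that the map $f\mapsto(-\Delta)^sf|_O$ on $C_c^\infty(O)$ determines the manifold. This is [R, Proposition 1.1]. Integrating (8) over $t>0$ for mean-zero $f$ shows that the fractional data determine the local data $f\mapsto(-\Delta)^{-1}f|_O$. This is the determination statement of [R, Theorem 2].

**Relation to Tataru's theorem.** Suppose that the wave $\cos(\sigma\sqrt{-\Delta})f$ vanishes on $V$ for $|\sigma|<R$, where $R<\operatorname{inj}M$. The formula
$$
e^{t\Delta}f=(4\pi t)^{-1/2}\int_{\mathbb R}e^{-\sigma^2/4t}\cos(\sigma\sqrt{-\Delta})f\,d\sigma
$$
gives (2), so $f=0$ on $V^R$. Sections 2 and 3 therefore reprove this sharp-time form of unique continuation for waves. The argument as given is qualitative and provides no stability estimate.

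## References

[BD] M. I. Belishev, M. N. Demchenko, *Elements of noncommutative geometry in inverse problems on manifolds*, arXiv:1306.3040.

[BK] M. I. Belishev, Y. V. Kurylev, *To the reconstruction of a Riemannian manifold via its spectral data (BC-method)*, Comm. Partial Differential Equations 17 (1992).

[CS] T. Coulhon, A. Sikora, *Gaussian heat kernel upper bounds via the Phragmén–Lindelöf theorem*, Proc. London Math. Soc. 96 (2008).

[D] E. B. Davies, *Heat kernel bounds, conservation of probability and the Feller property*, J. Anal. Math. 58 (1992).

[F] A. Feizmohammadi, *Fractional Calderón problem on a closed Riemannian manifold*, Trans. Amer. Math. Soc. 377 (2024).

[FGKU] A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, *Fractional anisotropic Calderón problem on closed Riemannian manifolds*, J. Differential Geom. 131 (2025); arXiv:2112.03480.

[FKU] A. Feizmohammadi, K. Krupchyk, G. Uhlmann, *Fractional Calderón problem with a potential*, arXiv:2610.06766.

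[G] M. P. Gaffney, *The conservation property of the heat equation on Riemannian manifolds*, Comm. Pure Appl. Math. 12 (1959).

[GU] T. Ghosh, G. Uhlmann, *The Calderón problem for nonlocal operators*, preprint, 2021.

[H] W. K. Hayman, *The local growth of power series: a survey of the Wiman–Valiron method*, Canad. Math. Bull. 17 (1974).

[HL] S. Honda, J. Lu, *Gel'fand's inverse problem under Ricci curvature bounds*, arXiv:2602.14527.

[HLOS] T. Helin, M. Lassas, L. Oksanen, T. Saksala, *Correlation based passive imaging with a white noise source*, J. Math. Pures Appl. 116 (2018); arXiv:1609.08022.

[LL] C. Laurent, M. Léautaud, *Lectures on unique continuation for waves*, arXiv:2307.02155.

[LW] M. Lassas, R. Wu, *Determining complete Riemannian manifolds from local space-time*, arXiv:2611.35468.

[OAI] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, September 2026, github.com/openai/math.

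[R] A. Rüland, *Revisiting the anisotropic fractional Calderón problem using the Caffarelli–Silvestre extension*, arXiv preprint, September 2023.

[T] D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. Partial Differential Equations 20 (1995).
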